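\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CU}{\mathbf{CU}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cx}{\mathsf{c}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Complete observables for closed universes]{Complete observables for closed universes\\ by Gromov reconstruction}
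\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct countably many Borel measurable, diffeomorphism invariant functions of the metric which classify, up to isometry, all spatially closed spacetimes obeying the curvature hypotheses of the Hawking--Penrose theorem. They are Gromov polynomials of the time separation function, taken with respect to a finite measure that each spacetime selects by itself. We show that closed dust solutions of Einstein's equations have complete observables precisely when the cosmological constant is nonpositive. In vacuum, we obtain completeness for all closed solutions with negative cosmological constant and for generic ones with vanishing cosmological constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

General relativity does not distinguish metrics that differ by a diffeomorphism. Bergmann \cite{Ber61} therefore asked for a supply of diffeomorphism invariant functions of the metric, called observables, which is large enough to determine a solution of Einstein's equations. The question is especially acute for spatially closed spacetimes, where there are no charges at infinity to start from.

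In this article we construct such a supply for closed spacetimes. The tool comes from metric measure geometry. By Gromov's reconstruction theorem \cite{Gro99}, which Braun--S\"amann \cite{BS25} carried over to Lorentzian signature, a space with a probability measure is determined by the distances between random points. A spacetime usually has infinite volume, so there is at first nothing to sample from. We show that under standard curvature hypotheses it singles out a finite measure of full support.

\subsection{The problem of observables}

Fix a connected smooth manifold $M$ of dimension $n+1\geq 3$. A \emph{closed universe} is a smooth Lorentzian metric $g$ on $M$, of signature $(-,+,\dots,+)$, which is globally hyperbolic with a compact Cauchy hypersurface. It comes with a timelike vector field that fixes the time orientation and is suppressed in the notation. The set $\CU$ of closed universes carries the topology of smooth convergence on compact sets. Isometries are required to preserve the time orientation; this is inessential, cf.~Remark \ref{Re:Orientation}.

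\begin{definition}[Observable]
An \emph{observable} is a Borel function on $\CU$ which is constant on isometry classes. A countable family of observables is \emph{complete} on a subset of $\CU$ if any two members of that subset on which the family agrees are isometric.
\end{definition}

Without measurability, the axiom of choice would produce complete families for trivial reasons. The Borel requirement was proposed by Panagiotopoulos--Sparling--Christodoulou \cite{PSC23}. They proved that the vacuum solutions on $\R^4$ admit no complete Borel observables, and they asked how far the class of spacetimes has to be restricted before such observables exist. For the descriptive set theory of related classification problems, see Bergfalk--Smythe \cite{BeSm25}. We study the following case of their question.

\begin{problem}[Bergmann's problem for closed universes]\label{Prob}
Do the spatially closed solutions of Einstein's equations admit a complete family of observables?
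\end{problem}

Much of the evidence has been negative. Torre \cite{Tor93} showed that closed vacuum universes have no nontrivial observables given by spatial integrals of local functions of the Cauchy data. Dittrich--H\"ohn--Koslowski--Nelson \cite{DHKN17} argued that chaos obstructs differentiable ones. The positive results known to us depend on a reference frame. Bergmann--Komar \cite{BK60} and Khavkine \cite{Kha15} use curvature scalars as coordinates, on sets of metrics where this is possible. Brown--Kucha\v{r} \cite{BK95} add clocks and labels as new fields. Isenberg--Marsden \cite{IM82} work with Cauchy hypersurfaces of constant mean curvature, which need not exist by Chru\'sciel--Isenberg--Pollack \cite{CIP05}.

\subsection{Polynomials as complete observables}

Let $\tau_g$ be the time separation function of $g$ and $R$ its curvature tensor. A \emph{line} is an inextendible causal geodesic which maximizes between any two of its points. It need not be complete. We call an inextendible causal geodesic $\gamma$ \emph{flat} if $R(e,\dot\gamma,\dot\gamma,e')=0$ along $\gamma$ for all $e,e'\perp\dot\gamma$. We consider two conditions on $g\in\CU$.
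\begin{enumerate}[label=(\Alph*)]
\item \textbf{Hawking--Penrose condition.} We have $\Ric(v,v)\geq 0$ for every timelike $v$, and no line is flat.
\item \textbf{Big bang or big crunch.} The function $\Ric(v,v)$ is bounded below on unit timelike vectors. Moreover, $\sup_y\tau_g(y,x)$ is finite for every $x$, or $\sup_y\tau_g(x,y)$ is finite for every $x$.
\end{enumerate}
The generic condition of Hawking--Penrose \cite{HP70} forbids all flat geodesics, so their hypotheses imply (A). No assumption is made on symmetry, on the mean curvature of Cauchy hypersurfaces, or on the behavior near singularities.

\begin{theorem}[Covariant reference measure]\label{Th:Measure}
There is a Borel function $w\colon\CU\times M\to[0,1]$ such that the measures $\meas_g:=w(g,\cdot)\vol_g$ have the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The total mass of $\meas_g$ is at most one.
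\item Every isometry from $g$ to $g'$ pushes $\meas_g$ forward to $\meas_{g'}$.
\item If $g$ satisfies \textnormal{(A)} or \textnormal{(B)}, then $w(g,\cdot)>0$ everywhere.
\end{enumerate}
\end{theorem}

\begin{definition}[Polynomial]
For $N\in\N$ and an $N\times N$-matrix $a$ of nonnegative integers, the associated \emph{polynomial} is
\begin{align}\label{Eq:Poly}
\Phi_a(g):=\int_{M^N}\exp\Big[-\sum_{i,j=1}^N a_{ij}\,\tau_g(x_i,x_j)\Big]\,\rd\meas_g^{\otimes N}(x_1,\dots,x_N).
\end{align}
\end{definition}

\begin{theorem}[Completeness]\label{Th:Complete}
The polynomials are observables. They are complete on the set of all closed universes which satisfy \textnormal{(A)} or \textnormal{(B)}.
\end{theorem}

The passage from Theorem \ref{Th:Measure} to Theorem \ref{Th:Complete} is Vershik's sampling argument \cite[\S3$\frac12$.7]{Gro99}, combined with the extension of maps from dense sets as in \cite{BS25}. The new work lies in Theorem \ref{Th:Measure}. We consider all Cauchy hypersurfaces whose geometry obeys a given bound. Their union is defined without any choice, and we show it cannot reach both ends of time. Two older ideas enter. The first, familiar from Zeghib's study of Lorentzian isometry groups \cite{Zeg99}, is that unbounded boosts leave a trace along null geodesics. The second is the no-return theorem of Tipler \cite{Tip80}, see also Newman \cite{New86}, which uses focusing to exclude Poincar\'e recurrence. Under (B), we simply use the cosmological time function of Andersson--Galloway--Howard \cite{AGH98}.

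\subsection{Einstein's equations}

Let $n=3$. A closed universe is a \emph{dust solution} with cosmological constant $\Lambda$ if
\begin{align}\label{Eq:Dust}
\Ric-\tfrac12\,\mathrm{scal}\;g+\Lambda\,g=\mu\,u^\flat\otimes u^\flat
\end{align}
for a positive function $\mu$ and a unit timelike vector field $u$. The dust carries neither clocks nor labels. For this system, the sign of $\Lambda$ decides Problem \ref{Prob}.

\begin{theorem}[Dust dichotomy]\label{Th:Dust}
If $\Lambda\leq 0$, the polynomials are complete on the set of all dust solutions, for every $M$.

If $\Lambda>0$ and $M=\R\times S^3$, no countable family of observables is complete on the set of dust solutions.
\end{theorem}

The first half holds equally for perfect fluids with positive density and nonnegative pressure.

We turn to the vacuum. Let $\Sigma$ be a closed connected manifold of dimension $n\geq 3$, and let $\mathbf V$ be the set of smooth solutions $(h,k)$ of the vacuum constraints on $\Sigma$ with $\Lambda=0$, in the smooth topology. We call $(h,k)$ \emph{regular} if the formal adjoint of the linearized constraint map is injective. By Moncrief \cite{Mon75}, this means that the development has no nontrivial Killing field.

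\begin{theorem}[Vacuum]\label{Th:Vacuum}
For $\Lambda<0$, the polynomials are complete on the set of all closed vacuum solutions.

For $\Lambda=0$, they are complete on the set of all globally hyperbolic developments of data from an open set $\mathbf O\subset\mathbf V$. This set contains all data with nowhere vanishing mean curvature, and its closure contains all regular data.
\end{theorem}

For the vacuum with $\Lambda=0$, this falls short of a full answer. We do not treat solutions which violate (B) and contain a flat line. For the vacuum with $\Lambda>0$ we only cover solutions satisfying (B). Also, we prove that the polynomials are Borel, and we make no claim about their continuity.

\subsection{Organization}

In \S\ref{Sec:Prelim} we discuss Cauchy hypersurfaces of bounded geometry and two mechanisms that produce flat lines. Theorem \ref{Th:Measure} is proven in \S\ref{Sec:Measure} and Theorem \ref{Th:Complete} in \S\ref{Sec:Recon}. Theorems \ref{Th:Dust} and \ref{Th:Vacuum} are the subject of \S\ref{Sec:Einstein}. A computation needed for the former is deferred to \S\ref{App}.

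\section{Closed universes}\label{Sec:Prelim}

Throughout this part we fix $g\in\CU$ and a future unit timelike vector field $T$. We write $\tau=\tau_g$ and $\tau(A,B):=\sup\{\tau(x,y):x\in A,\,y\in B\}$.

\subsection{Slices}

We use the following standard facts, cf.~Beem--Ehrlich--Easley \cite{BEE96}. The function $\tau$ is finite and continuous, causal diamonds are compact, causally related points are joined by maximizing geodesics, and a point is determined by its chronological past. By Bernal--S\'anchez \cite{BeSa05} we may write $M=\R\times\Sigma$ with $\Sigma$ closed and connected, in such a way that $\partial_t$ is future timelike and the level sets of $t$ are spacelike Cauchy hypersurfaces. This splitting is not canonical and only appears in proofs.

A \emph{slice} is a closed, connected, smoothly embedded spacelike hypersurface. We denote its future unit normal by $\nu$ and its second fundamental form by $k(X,Y)=g(\nabla_X\nu,Y)$. The next fact goes back to Budic--Isenberg--Lindblom--Yasskin \cite{BILY78}.

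\begin{lemma}[Slices are Cauchy]\label{Le:Cauchy}
Every inextendible causal curve meets every slice $S$ exactly once.
\end{lemma}

\begin{proof}
The projection $S\to\Sigma$ is a local diffeomorphism, hence a finite covering. Selecting the lowest point of each fiber gives a continuous section. As $S$ is connected, it is the graph of a function $f$. Along an inextendible future causal curve, $t-f$ runs from $-\infty$ to $\infty$, and it has positive derivative at each of its zeros.
\end{proof}

We need a crude form of volume comparison, cf.~Treude--Grant \cite{TG13} for sharp results.

\begin{lemma}[Finite volume]\label{Le:Volume}
Assume $\Ric(v,v)\geq -K$ for all unit timelike $v$, where $K\geq 0$. Then for every slice $S$ and every $l>0$, the set of all $x$ with $\tau(S,x)\leq l$ and $\tau(x,S)\leq l$ has finite volume.
\end{lemma}

\begin{proof}
Every $x\in I^+(S)$ is reached by a normal geodesic of length $\tau(S,x)$ with no focal point before $x$. Up to the first focal point, the Jacobian $J$ of the normal exponential map obeys $J(0)=1$, $(\log J)'(0)=\tr k$, and $(\log J)''\leq K$ by the Raychaudhuri equation. Thus $J$ is uniformly bounded for times up to $l$, and the area formula applies. The past of $S$ is treated in the same way.
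\end{proof}

\subsection{Long maximizers}

The following form of the focusing argument requires no geodesic completeness.

\begin{lemma}[Flat lines from long maximizers]\label{Le:Long}
Assume $\Ric(v,v)\geq 0$ for all timelike $v$. Let $\gamma_j\colon[-L_j,L_j]\to M$ be maximizing future timelike geodesics of unit speed such that $L_j\to\infty$ and $\gamma_j(0)$ stays in a compact set. Then there is a flat line.
\end{lemma}

\begin{proof}
Set $\lambda_j:=-g(\dot\gamma_j(0),T)\geq 1$ and $\eta_j(s):=\gamma_j(s/\lambda_j)$. Along a subsequence, $\dot\eta_j(0)$ converges to a nonzero causal vector. Let $\eta$ be the inextendible geodesic with this initial velocity. Then $\eta_j\to\eta$ smoothly on compact subintervals of the domain of $\eta$. By continuity of $\tau$, the geodesic $\eta$ is a line.

No interior point of $\gamma_j$ is conjugate to its initial point. Hence the Riccati equation
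\begin{align*}
B_j'+B_j^2+\mathcal R_j=0,\qquad\mathcal R_j:=R(\cdot,\dot\eta_j)\dot\eta_j,
\end{align*}
has a symmetric solution on $(-L_j,L_j)$, acting on the Euclidean bundle $\dot\eta_j^\perp$. Its trace $\theta_j$ satisfies $\theta_j'\leq-|B_j|^2\leq-\theta_j^2/n$. Since $\theta_j$ does not blow up, we have $|\theta_j(s)|\leq n/(L_j-|s|)$. Consequently,
\begin{align}\label{Eq:L2}
\int_{-L_j/2}^{L_j/2}|B_j|^2\,\rd s\leq\frac{4n}{L_j}.
\end{align}

Let $e$ be a parallel field along $\eta$ orthogonal to $\dot\eta$. Choose vectors $\tilde e_j$ at $\eta_j(0)$ converging to $e(0)$, and let $e_j$ be the parallel field along $\eta_j$ with initial value $\tilde e_j+g(\tilde e_j,\dot\eta_j(0))\,T$. Then $e_j\perp\dot\eta_j$ and $e_j\to e$. In particular, the squared Euclidean norms $g(e_j,e_j)$ are bounded. For every test function $\psi$ on the domain of $\eta$, \eqref{Eq:L2} gives
\begin{align*}
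\int\psi\,R(e,\dot\eta,\dot\eta,e)\,\rd s=\lim_{j\to\infty}\int\big[\psi'\,g(B_je_j,e_j)-\psi\,g(B_je_j,B_je_j)\big]\,\rd s=0.
\end{align*}
By polarization, $\eta$ is flat.
\end{proof}

\subsection{Slices of bounded complexity}

Let $\U\subset TM$ be the closed submanifold of future unit timelike vectors. Each $v\in\U$ defines a Euclidean norm by $|X|_v^2:=g(X,X)+2g(v,X)^2$. Following Schmidt \cite{Sch71}, we give $\U$ the Riemannian metric in which a curve $v$ over a base curve $c$ has squared speed $|\dot c|_v^2+|\nabla_{\dot c}v|_v^2$. Let $\mathsf d$ be the induced distance and
\begin{align*}
\rho(v):=\sup\{r>0:\text{the closed $\mathsf d$-ball of radius $r$ about $v$ is compact}\}.
\end{align*}
The function $\rho$ is positive, and it is either identically infinite or $1$-Lipschitz. The geodesic flow has unit speed in $\U$, so the geodesic with initial velocity $v$ exists for all times of modulus less than $\rho(v)$.

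\begin{definition}[Complexity]
The \emph{complexity} of a slice $S$ is
\begin{align*}
\cx(S):=\max\Big\{\diam S,\ \max_S|k|,\ \max_S|R|_\nu,\ \max_S\frac1{\rho(\nu)}\Big\},
\end{align*}
where the diameter refers to the induced Riemannian metric. For $p\in\N$, we let $A_p$ be the union of all slices of complexity less than $p$.
\end{definition}

The complexity is finite and invariant under isometries. It depends continuously on the embedding of $S$ in the smooth topology. Therefore the sets $A_p$ are open, and they exhaust $M$.

\begin{proposition}[Confinement]\label{Pr:Confine}
Assume no null line is flat. Let $C\subset M$ be compact and $p\in\N$. Then all slices of complexity less than $p$ which meet $C$ lie in a common compact set.
\end{proposition}

\begin{proof}
We first claim that the normals of these slices at points of $C$ stay in a compact subset of $\U$. Otherwise there are such slices $S_j$ and points $x_j\in S_j\cap C$ with $\lambda_j:=-g(\nu_j(x_j),T)\to\infty$. We drop the index $j$ where convenient. At $x_j$, write $\nu=\lambda T+\sqrt{\lambda^2-1}\,Z$ with a unit vector $Z\perp T$. Set $E_1:=\sqrt{\lambda^2-1}\,T+\lambda Z$, and choose orthonormal vectors $E_2,\dots,E_n$ orthogonal to $T$ and $Z$. Together they form an orthonormal basis of $T_{x_j}S_j$. We may assume that $x_j$ and $Z$ converge.

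Let $c_j\colon\R\to S_j$ be the intrinsic geodesic with initial velocity $E_1$, and extend the basis by parallel transport in $S_j$. The functions $k_a:=k(E_1,E_a)$ are bounded by $p$, and
\begin{align*}
\nabla_{\dot c}E_a=k_a\,\nu,\qquad\nabla_{\dot c}\,\nu=\sum_{a=1}^nk_a\,E_a.
\end{align*}
Put $\gamma_j(s):=c_j(s/\lambda)$, so that $\dot\gamma_j=E_1/\lambda$, and $\hat\nu:=\nu/\lambda$. For $a\geq2$ we obtain
\begin{align}\label{Eq:Frame}
\nabla_s\dot\gamma_j=\frac{k_1}\lambda\,\hat\nu,\qquad
\nabla_s\hat\nu=\frac{k_1}\lambda\,\dot\gamma_j+\sum_{b=2}^n\frac{k_b}{\lambda^2}\,E_b,\qquad
\nabla_sE_a=k_a\,\hat\nu.
\end{align}
All initial values are bounded, and $\dot\gamma_j(0)$ converges to a null vector. Let $\gamma$ be the inextendible null geodesic it generates, and let $I\ni0$ be a compact interval in its domain. As long as $\dot\gamma_j$ stays in a fixed compact neighborhood of $\dot\gamma(I)$, the system \eqref{Eq:Frame} is linear with bounded coefficients. So $\hat\nu$ and $E_2,\dots,E_n$ stay bounded, and $\nabla_s\dot\gamma_j=O(1/\lambda)$. By Gr\"onwall's inequality, for large $j$ this neighborhood is not left during $I$, and $\dot\gamma_j\to\dot\gamma$ uniformly on $I$.

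Each $\gamma_j$ is achronal by Lemma \ref{Le:Cauchy}. Hence $\gamma$ is achronal, that is, a null line. Fix $s\in I$. Along a subsequence, $E_2(s),\dots,E_n(s)$ converge to orthonormal vectors which, together with $\dot\gamma(s)$, span $\dot\gamma(s)^\perp$. Since
\begin{align*}
|R(E_a,\dot\gamma_j,\dot\gamma_j,E_b)|=\lambda^{-2}\,|R(E_a,E_1,E_1,E_b)|\leq p\,\lambda^{-2},
\end{align*}
the line $\gamma$ is flat. This contradiction proves the claim.

Let $V_0\subset\{\rho\geq1/p\}$ be a compact set containing all normals from the claim. Define inductively
\begin{align*}
V_{i+1}:=\{v\in\U:\rho(v)\geq1/p,\ \mathsf d(v,V_i)\leq1/(2p)\}.
\end{align*}
If $V_i$ is compact, the closed set $V_{i+1}$ is covered by finitely many closed balls of radius $3/(4p)$ centered in $V_i$. These balls are compact, and so is $V_{i+1}$. Now let $S$ be a slice as in the statement. Each of its points is joined to $S\cap C$ by a curve in $S$ of length less than $p$. The lift of this curve by $\nu$ runs in $\{\rho\geq1/p\}$ and has length at most $p\sqrt{1+p^2}\leq2p^2$. Thus $\nu(S)\subset V_{4p^3}$.
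\end{proof}

\section{A covariant reference measure}\label{Sec:Measure}

This part contains the proof of Theorem \ref{Th:Measure}.

\subsection{No return}

A subset of $M$ is \emph{bounded to the past} if it lies in the chronological future of some slice. Equivalently, $t$ is bounded below on it. Boundedness to the future is defined dually.

\begin{proposition}[No return]\label{Pr:NoReturn}
If $g$ satisfies \textnormal{(A)}, then each $A_p$ is bounded to the past or to the future.
\end{proposition}

\begin{proof}
Suppose $t$ is unbounded above and below on $A_p$. Given $t_0>0$, apply Proposition \ref{Pr:Confine} to $C=\{|t|\leq t_0\}$. A slice of complexity less than $p$ through a point with sufficiently large $t$ must avoid $C$, and by connectedness it lies in $\{t>t_0\}$.

We may thus choose slices $S_0,S_1,\dots$ of complexity less than $p$ in $\{t>0\}$ with the following property. The future normal geodesics of $S_i$ of length $1/p$, which exist and sweep out a compact set, stay below the minimum of $t$ on $S_{i+1}$. Starting at any $x\in\{t=0\}$, follow $\partial_t$ up to $S_0$, then the normal geodesic for time $1/p$, then $\partial_t$ up to $S_1$, and so on. This shows $\tau(x,S_j)\geq j/p$. Dually, there are slices $S_j'\subset\{t<0\}$ with $\tau(S_j',x)\geq j/p$ for all such $x$.

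Let $\gamma_j$ be a geodesic realizing $\tau(S_j',S_j)$, and let $x_j$ be its intersection with $\{t=0\}$. By maximality, its parts before and after $x_j$ have lengths $\tau(S_j',x_j)$ and $\tau(x_j,S_j)$. Both are at least $j/p$. Lemma \ref{Le:Long} now yields a flat line, contrary to (A).
\end{proof}

\subsection{Construction of the measure}

Set $A_\infty:=M$. For $p\in\N\cup\{\infty\}$ and $l\in\N$ define
\begin{align*}
K^+_{p,l}:=\{x\in A_p:\tau(A_p,x)\leq l\},\qquad K^-_{p,l}:=\{x\in A_p:\tau(x,A_p)\leq l\}.
\end{align*}
List these sets as $K_1(g),K_2(g),\dots$, in an order independent of $g$. With the convention $1/\infty=0$, we put
\begin{align}\label{Eq:w}
w(g,x):=\sum_{i=1}^\infty\frac{2^{-i}}{1+\vol_g[K_i(g)]}\,1_{K_i(g)}(x).
\end{align}

\begin{lemma}[Measurability]\label{Le:Borel}
The functions $(g,x,y)\mapsto\tau_g(x,y)$ and $w$ are Borel.
\end{lemma}

\begin{proof}
A compact timelike curve stays timelike under small changes of the curve and of the metric, and its length varies continuously. Hence $\tau$ is jointly lower semicontinuous.

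Let $(C_j)_{j\in\N}$ be an exhaustion of $TM$ by compact sets. Then
\begin{align*}
\rho(v)=\sup_{j\in\N}\,\mathsf d(v,\U\setminus C_j).
\end{align*}
Each term is upper semicontinuous in $(g,v)$, because a competing curve in $\U$ can be perturbed and renormalized. So $\rho$ is jointly Borel. For a fixed closed hypersurface $S$, the set of $g$ making $S$ spacelike is open. On it, the first three entries of $\cx(S)$ are continuous in $g$. The fourth is a supremum over a countable dense subset of $S$, hence Borel.

A \emph{collar} is a smooth embedding $F\colon[-1,1]\times\Sigma'\to M$, where $\Sigma'$ is one of the countably many closed connected $n$-manifolds. Call $F$ \emph{admissible} for $g$ if each $F(\{s\}\times\Sigma')$ is a slice of complexity less than $p$. For fixed $F$ this is a Borel condition on $g$, since the complexity is continuous in $s$. For fixed $g$ it is an open condition on $F$. Moreover, every slice of complexity less than $p$ is the middle leaf of an admissible collar. Therefore $A_p$ is the union of the interiors of the images of the admissible members of a fixed countable dense family of collars. This shows that $\{(g,x):x\in A_p\}$ is Borel.

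As $A_p$ is open, the suprema $\tau(A_p,x)$ and $\tau(x,A_p)$ can be computed on a fixed countable dense subset of $M$. Thus $\{(g,x):x\in K_i(g)\}$ is Borel. The density of $\vol_g$ with respect to a fixed smooth measure is jointly continuous, so $\vol_g[K_i(g)]$ is Borel by Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Measure}]
Property (i) is clear from \eqref{Eq:w}. Property (ii) holds since an isometry from $g$ to $g'$ maps $K_i(g)$ onto $K_i(g')$. For (iii), we have to show that every $x\in M$ lies in some $K_i(g)$ of finite volume.

Assume (A), and choose $p\in\N$ with $x\in A_p$. By Proposition \ref{Pr:NoReturn} and time duality, we may suppose $A_p\subset I^+(S')$ for a slice $S'$. Then $\tau(A_p,x)\leq\tau(S',x)<\infty$, so $x\in K^+_{p,l}$ for some $l$. Fix a slice $S\subset A_p$. Every $y\in K^+_{p,l}$ satisfies $\tau(S,y)\leq l$ and $\tau(y,S)\leq\tau(S',S)<\infty$. By Lemma \ref{Le:Volume}, the set $K^+_{p,l}$ has finite volume.

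Assume (B), say with $\tau(M,\cdot)$ finite. Then $x\in K^+_{\infty,l}$ for some $l$. Cover a slice $S$ by finitely many sets $I^-(z_i)$. Every $y\in K^+_{\infty,l}$ satisfies $\tau(S,y)\leq l$ and $\tau(y,S)\leq\max_i\tau(M,z_i)<\infty$. Again Lemma \ref{Le:Volume} applies.
\end{proof}

\section{Reconstruction}\label{Sec:Recon}

We now prove Theorem \ref{Th:Complete}. The reconstruction theorem of Braun--S\"amann \cite[Thm.~1.2]{BS25} concerns bounded Lorentzian metric spaces, and closed universes are in general not of this type. We therefore run its proof in our setting, where compactness of causal diamonds takes the place of boundedness.

Let $g,g'\in\CU$ each satisfy (A) or (B), and assume $\Phi_a(g)=\Phi_a(g')$ for all $a$. We write $\tau$ and $\tau'$ for their time separation functions. The case $N=1$ of \eqref{Eq:Poly} shows that $\meas_g$ and $\meas_{g'}$ have the same mass. Dividing by it, we get probability measures $\meas$ and $\meas'$ of full support. Define the continuous map $\mathsf T\colon M^{\N}\to[0,1]^{\N\times\N}$ by
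\begin{align*}
\mathsf T((x_l)_{l\in\N})_{ij}:=e^{-\tau(x_i,x_j)},
\end{align*}
and define $\mathsf T'$ likewise.

\begin{lemma}[Step A]\label{Le:A}
There are dense sequences $(x_i)_{i\in\N}$ and $(x_i')_{i\in\N}$ in $M$ with $\tau(x_i,x_j)=\tau'(x_i',x_j')$ for all $i,j\in\N$.
\end{lemma}

\begin{proof}
By assumption, the laws of $\mathsf T$ under $\meas^{\otimes\infty}$ and of $\mathsf T'$ under $\meas'^{\otimes\infty}$ have the same mixed moments. By the Stone--Weierstrass theorem they coincide. Since $\meas$ has full support, almost every sequence visits each member of a countable base of the topology. By inner regularity, some compact set $E$ of dense sequences has $\meas^{\otimes\infty}$-measure larger than $1/2$. Choose $E'$ analogously. The compact sets $\mathsf T(E)$ and $\mathsf T'(E')$ both have probability larger than $1/2$ under the common law, so they intersect.
\end{proof}

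\begin{lemma}[Step B]\label{Le:B}
There is a bijection $f\colon M\to M$ with $\tau'(f(x),f(y))=\tau(x,y)$ for all $x,y\in M$.
\end{lemma}

\begin{proof}
Given $x\in M$, choose indices $a,b$ with $x_a\ll x\ll x_b$, and indices $i_r$ with $x_{i_r}\to x$. For large $r$, both $\tau'(x_a',x_{i_r}')$ and $\tau'(x_{i_r}',x_b')$ are positive. So the points $x_{i_r}'$ eventually lie in a compact causal diamond of $g'$. Each accumulation point $x'$ satisfies
\begin{align*}
\tau'(x_i',x')=\tau(x_i,x)\quad\text{for every }i\in\N.
\end{align*}
By density, these identities determine $\tau'(\cdot,x')$, hence the chronological past of $x'$, hence $x'$. We call this point $f(x)$. Thus $x_{i_r}\to x$ always implies $x_{i_r}'\to f(x)$, and continuity of $\tau$ and $\tau'$ gives the asserted identity. Exchanging the roles of $g$ and $g'$ produces an inverse of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Complete} \textnormal{(Step C)}]
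The polynomials are invariant by Theorem \ref{Th:Measure}, and they are Borel by Lemma \ref{Le:Borel} and Tonelli's theorem. A map from a strongly causal spacetime onto a spacetime of the same dimension which preserves the time separation is a smooth isometry \cite[Thm.~4.17]{BEE96}. This applies to the map $f$ from Lemma \ref{Le:B}. Since $f$ preserves chronology, it preserves the time orientation.
\end{proof}

\begin{remark}[Forgetting the time orientation]\label{Re:Orientation}
Conditions (A) and (B) are invariant under time reversal. Evaluate the polynomials for both time orientations and keep the lexicographically smaller of the two sequences. The result is Borel and classifies the same metrics up to arbitrary isometries.
\end{remark}

\section{Einstein's equations}\label{Sec:Einstein}

\subsection{Dust}

The negative half of Theorem \ref{Th:Dust} rests on homogeneous oscillations about the Einstein static universe. The center manifold on which they take place was studied by de Oliveira--Ozorio de Almeida--Dami\~ao Soares--Tonini \cite{OOST02}. We need an aperiodic recurrent motion on it.

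By scaling, let $\Lambda=1$. Take left-invariant one-forms $\sigma_1,\sigma_2,\sigma_3$ that are orthonormal on the unit sphere $S^3$, and consider the metrics
\begin{align}\label{Eq:Bianchi}
g=-\rd t^2+a(t)^2\sum_{i=1}^3e^{2\beta_i(t)}\,\sigma_i^2,\qquad\beta_1+\beta_2+\beta_3=0.
\end{align}
The level sets of $t$ have scalar curvature $a^{-2}\,W(\beta)$, where
\begin{align*}
W(\beta):=4\sum_ie^{-2\beta_i}-2\sum_ie^{4\beta_i}.
\end{align*}
The Einstein tensor is diagonal. The spatial components of \eqref{Eq:Dust} with $u=\partial_t$ are the Euler--Lagrange equations of the reduced Einstein--Hilbert Lagrangian
\begin{align}\label{Eq:Lagr}
L=-6a\dot a^2+a^3|\dot\beta|^2+a\,W(\beta)-2a^3.
\end{align}
The remaining component defines the density by $2\mu=a^{-2}\,W+6\dot a^2/a^2-|\dot\beta|^2-2$. The Einstein static universe is the equilibrium $a=1$, $\beta=0$, at which $\mu=2$. Every orbit that stays near it is therefore a dust solution on $\R\times S^3$.

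\begin{lemma}[Invariant tori]\label{Le:Torus}
Every neighborhood of this equilibrium contains an invariant two-torus on which each orbit is dense.
\end{lemma}

\begin{proof}
The linearized equations are $\ddot a=a-1$ and $\ddot\beta=-8\beta$. Hence there is a four-dimensional center manifold of any prescribed finite smoothness. It is symplectic and the flow on it is Hamiltonian, cf.~Mielke \cite{Mie91}. We may take it invariant under permutations of the $\beta_i$.

Choose equivariant Birkhoff coordinates $z_j=\sqrt{I_j}\,e^{\mathrm i\theta_j}$, $j=1,2$, whose linear parts are the two circular modes of the oscillator $\beta$. The resonant monomials are the products of $I_1$, $I_2$, $z_1\bar z_2$, and $\bar z_1z_2$. A cyclic permutation multiplies $z_1\bar z_2$ by a primitive third root of unity, and a transposition exchanges $I_1$ and $I_2$. So, up to a constant, the Hamiltonian is
\begin{align*}
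H=\sqrt8\,(I_1+I_2)+Q(I_1,I_2)+O(|z|^5)
\end{align*}
for a quadratic form $Q$ which is symmetric in $I_1$ and $I_2$. The frequencies $\omega_j:=\sqrt8+\partial Q/\partial I_j$ satisfy $\omega_1-\omega_2=\kappa\,(I_1-I_2)$ for a constant $\kappa$. In \S\ref{App} we verify $\kappa\neq0$.

Write $I_j=\varepsilon J_j$ and restrict to the level $H=\sqrt8\,\varepsilon$. For $J_1\in[1/4,3/4]$, the return map to $\{\theta_2=0\}$ is exact symplectic and has the form
\begin{align*}
(\theta_1,J_1)\mapsto\Big(\theta_1+\frac{2\pi\kappa}{\sqrt8}\,\varepsilon\,(2J_1-1)+\varepsilon F,\ J_1+\varepsilon G\Big),
\end{align*}
where $F$ and $G$ are $O(\sqrt\varepsilon)$ in any prescribed $C^r$-norm. Moser's small twist theorem \cite{Mos62} states that such a map has an invariant circle, on which it is conjugate to an irrational rotation, once a certain $C^r$-norm of $(F,G)$ is below a threshold independent of $\varepsilon$. For small $\varepsilon$, the orbits through this circle form the desired torus.
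\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Dust}]
Let $\Lambda\leq0$. For every nonzero causal $v$, \eqref{Eq:Dust} and the reverse Cauchy--Schwarz inequality give
\begin{align*}
\Ric(v,v)=\mu\,g(u,v)^2+\Big(\frac\mu2+\Lambda\Big)\,g(v,v)\geq\frac\mu2\,g(u,v)^2>0.
\end{align*}
A pressure $P\geq0$ would add the nonnegative term $P\,g(u,v)^2-P\,g(v,v)/2$. Along a flat geodesic, $\Ric(\dot\gamma,\dot\gamma)$ vanishes. So (A) holds and Theorem \ref{Th:Complete} applies.

Let $\Lambda=1$, and let $\mathcal T$ be a small torus from Lemma \ref{Le:Torus}. Solving the equations of motion defines a continuous map $\zeta\mapsto g_\zeta$ from $\mathcal T$ to the dust solutions. Points on the same orbit give isometric metrics. As the flow on $\mathcal T$ has dense orbits, every invariant Borel function is constant on a comeager set, by the topological zero-one law \cite[Thm.~8.46]{Kec95}. The same is then true for any countable family of observables. Orbits are meager, so it suffices to show that each isometry class meets $\mathcal T$ in finitely many orbits.

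By \eqref{Eq:Dust}, an isometry between $g_\zeta$ and $g_{\zeta'}$ preserves $\rd t$. After a time shift, it thus maps each level set of $t$ isometrically to the corresponding one. The volume of a level set determines $a$. Its Ricci eigenvalues are $a^{-2}(2+8\beta_i+O(|\beta|^2))$, so they determine the small vector $\beta$ up to a permutation. One of the six permutations works on a whole time interval. By uniqueness for the equations of motion, $\zeta'$ lies on a permuted copy of the orbit of $\zeta$.
\end{proof}

\subsection{Vacuum}

It remains to show that flat geodesics can be removed by perturbations which respect the constraints
\begin{align*}
\mathcal C(h,k):=\big(\mathrm{scal}_h-|k|^2+(\tr k)^2,\ \Div k-\rd\tr k\big)=0.
\end{align*}
The next lemma is standard. We follow the method of Corvino--Schoen \cite{CS06}. Let $\mathsf X^s$ be the H\"older space $C^{s+2,1/2}\times C^{s+1,1/2}$ of pairs of symmetric tensors.

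\begin{lemma}[Deformations of regular data]\label{Le:Deform}
Let $(h,k)\in\mathbf V$ be regular. Then the linearization $D\mathcal C$ has a right inverse $\mathcal G$ which is bounded from $C^{s,1/2}$ to $\mathsf X^s$ for every integer $s\geq 0$.

Moreover, let $B$ be a finite-dimensional space of smooth elements of $\ker D\mathcal C$. Then there are $(h_b,k_b)\in\mathbf V$, defined for small $b\in B$, such that for every $s$ the map $b\mapsto(h_b,k_b)\in\mathsf X^s$ is smooth near zero and equals $(h,k)+b+O(|b|^2)$.
\end{lemma}

\begin{proof}
For a function $\phi$ and a vector field $X$, set $P(\phi,X):=(\phi h,\mathcal L_Xh-\frac2n(\Div X)h)$. The operator $\mathcal D:=D\mathcal C\circ P$ is elliptic of second order. Indeed, its principal part is diagonal and consists of $-(n-1)\Delta$ and the conformal vector Laplacian. An element of $\ker\mathcal D^*$ orthogonal to the range of $D\mathcal C$ vanishes by regularity. Hence there is a finite-dimensional space $Y$ of smooth pairs such that
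\begin{align*}
(\phi,X,y)\mapsto D\mathcal C(P(\phi,X)+y)
\end{align*}
is an isomorphism from $(C^{s+2,1/2}\cap(\ker\mathcal D)^\perp)\times Y$ onto $C^{s,1/2}$ for every $s$. This gives $\mathcal G$. The implicit function theorem then solves $\mathcal C((h,k)+b+P(\phi,X)+y)=0$ for $(\phi,X,y)$. By local uniqueness the solutions for different $s$ agree near zero, and by elliptic regularity they are smooth.
\end{proof}

\begin{proposition}[Genericity]\label{Pr:Generic}
There is an open subset of $\mathbf V$, whose closure contains all regular data, such that no globally hyperbolic development of its members contains a flat geodesic.
\end{proposition}

\begin{proof}
Let $Z$ be the product of the orthonormal frame bundle of $\Sigma$ with $[0,1]$, and set $d:=\dim Z$. We identify the frame bundles of different metrics by the Gram--Schmidt process. For $z=(x,E_1,\dots,E_n,r)\in Z$, put $v:=\nu+rE_1$. For $q\in\{0,\dots,d\}$ define
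\begin{align*}
f_q(h,k,z):=(\nabla^{2q}_{v,\dots,v}R)(E_2,v,v,E_2),
\end{align*}
where $R$ is the curvature of a development. In Gaussian coordinates $g=-\rd t^2+h_t$, the vacuum equations read $\partial_t^2h_t=-2\Ric(h_t)$ up to terms quadratic in $\partial_th_t$. Using them to eliminate time derivatives, we express $f_q$ as a smooth function of $z$, the $(2q+2)$-jet of $h$, and the $(2q+1)$-jet of $k$.

Every inextendible causal geodesic crosses $\Sigma$. If it is flat, then $\mathcal F:=(f_0,\dots,f_d)$ vanishes at some $z\in Z$. As $Z$ is compact, the data for which $\mathcal F$ has no zero form an open set. We show that a given regular pair $(h,k)$ lies in its closure.

Fix $z\in Z$. We claim that the derivatives $Df_0,\dots,Df_d$ with respect to the data are linearly independent on the smooth elements of $\ker D\mathcal C$. Choose a function $\varphi$ with $\varphi(x)=0$ and $\nabla\varphi(x)=E_3$. Extend the frame orthonormally near $x$ with $E_3$ parallel to $\nabla\varphi$, and let $\chi$ be a cutoff function supported there with $\chi(x)=1$. For $\omega\geq1$, set
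\begin{align*}
b_\omega:=\big(\chi\cos(\omega\varphi)\,(E_2^\flat\otimes E_2^\flat-E_1^\flat\otimes E_1^\flat),\ 0\big).
\end{align*}
The amplitude is trace-free and annihilates $\nabla\varphi$, so the terms of order $\omega^2$ in $D\mathcal C\,b_\omega$ vanish. Thus $D\mathcal C\,b_\omega=O(\omega^{s+3/2})$ in $C^{s,1/2}$. The smooth pair $\tilde b_\omega:=b_\omega-\mathcal G\,D\mathcal C\,b_\omega$ lies in $\ker D\mathcal C$, and Lemma \ref{Le:Deform} with $s=2q$ gives
\begin{align*}
Df_q(\tilde b_\omega)=Df_q(b_\omega)+O(\omega^{2q+3/2}).
\end{align*}
The coefficient of $\omega^{2q+2}$ in $Df_q(b_\omega)$ depends only on $h(x)$ and $z$, so it may be computed in Minkowski space. There the perturbation evolves into the wave
\begin{align*}
\gamma=\cos(\omega t)\cos(\omega x^3)\,(\rd x^2\otimes\rd x^2-\rd x^1\otimes\rd x^1),
\end{align*}
which changes $R(E_2,v,v,E_2)$ by $-\partial_t^2\gamma_{22}/2$. Hence
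\begin{align*}
Df_q(\tilde b_\omega)=\tfrac12(-1)^q\,\omega^{2q+2}+O(\omega^{2q+3/2}).
\end{align*}
These functions of $\omega$ grow at different rates, which proves the claim.

By compactness of $Z$, there is a single space $B$ as in Lemma \ref{Le:Deform} on which $D\mathcal F$ is onto $\R^{d+1}$ for every $z$. The $C^1$-map $(b,z)\mapsto\mathcal F(h_b,k_b,z)$ is then a submersion in $b$ near $\{0\}\times Z$. Its zero set is empty or has dimension $\dim B-1$, so its projection to $B$ is a null set. Thus for almost every small $b$, the function $\mathcal F(h_b,k_b,\cdot)$ has no zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Vacuum}]
If $\Lambda<0$, then $\Ric(v,v)=2|\Lambda|/(n-1)$ for unit timelike $v$. By the Lorentzian Bonnet--Myers theorem \cite[Ch.~11]{BEE96}, $\tau$ is bounded. So (B) holds.

Let $\Lambda=0$. We take $\mathbf O$ to be the union of the set from Proposition \ref{Pr:Generic} and the open set of data with nowhere vanishing mean curvature. Developments of the former satisfy (A). If $\tr k\geq\delta>0$, Hawking's theorem, cf.~e.g.~\cite{TG13}, gives $\tau(M,\Sigma)\leq n/\delta$. Hence $\tau(M,x)\leq n/\delta+\tau(\Sigma,x)$, and (B) holds. The case $\tr k<0$ is dual. In all cases Theorem \ref{Th:Complete} applies.
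\end{proof}

\appendix

\section{The twist at the Einstein static universe}\label{App}

We show that the constant $\kappa$ in the proof of Lemma \ref{Le:Torus} does not vanish. Write $a=1+x$ and $\beta_j=\sqrt{2/3}\,\mathrm{Re}(e^{2\pi\mathrm ij/3}q)$ with a complex variable $q$. Then
\begin{align*}
\sum_j\beta_j^2=|q|^2,\qquad\sum_j\beta_j^3=\frac{\mathrm{Re}\,q^3}{\sqrt6},\qquad\sum_j\beta_j^4=\frac{|q|^4}2.
\end{align*}
With $c:=80/(3\sqrt6)$, this gives $W=6-8|q|^2-c\,\mathrm{Re}\,q^3-\frac{28}3|q|^4+O(|q|^5)$. On the center manifold, $x$ is of second order. Omitting terms of order three in the first line and of order four in the second, the Euler--Lagrange equations of \eqref{Eq:Lagr} are
\begin{align}
\ddot x-x&=-\tfrac14|\dot q|^2+\tfrac23|q|^2,\notag\\
\tfrac{\rd}{\rd t}\big[(1+3x)\,\dot q\big]+8(1+x)\,q&=-\tfrac32c\,\bar q^2-\tfrac{56}3|q|^2q.\label{Eq:q}
\end{align}
The orbits of the truncated normal form solve these equations to the stated orders, identically in the two angles. Along them $\dot\theta_j=\omega_j$, and the first-order part of $q$ is $r_1e^{\mathrm i\theta_1}+r_2e^{-\mathrm i\theta_2}$, where $r_j^2$ is a fixed positive multiple of $I_j$. Comparing terms of second order, we find the quadratic parts
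\begin{align*}
x^{(2)}&=\tfrac43(r_1^2+r_2^2)-\tfrac{16}{99}\,r_1r_2\cos(\theta_1+\theta_2),\\
q^{(2)}&=\tfrac c{16}\big(r_1^2e^{-2\mathrm i\theta_1}+r_2^2e^{2\mathrm i\theta_2}\big)-\tfrac{3c}8\,r_1r_2\,e^{\mathrm i(\theta_2-\theta_1)}.
\end{align*}
We insert these into \eqref{Eq:q} and collect the coefficient of $r_1e^{\mathrm i\theta_1}$. Up to terms of higher order,
\begin{align*}
\omega_1^2=8-\tfrac{64}3(r_1^2+r_2^2)-\tfrac{256}{99}\,r_2^2+\Big[\tfrac{200}9\,r_1^2-\tfrac{400}3\,r_2^2\Big]+\tfrac{56}3(r_1^2+2r_2^2).
\end{align*}
Here the second and third terms come from $x^{(2)}$, the bracket comes from $q^{(2)}$, and the last term comes from $|q|^2q$. Exchanging $r_1$ and $r_2$ gives $\omega_2^2$. Therefore, to leading order,
\begin{align*}
\omega_1^2-\omega_2^2=\Big[\tfrac{256}{99}+\tfrac{200}9+\tfrac{400}3-\tfrac{56}3\Big](r_1^2-r_2^2)=\tfrac{13808}{99}\,(r_1^2-r_2^2),
\end{align*}
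and $\kappa\neq0$.

\begin{thebibliography}{99}
\small

\bibitem{AGH98} L.~Andersson, G.~J.~Galloway, and R.~Howard, \emph{The cosmological time function}, Classical Quantum Gravity \textbf{15} (1998), 309--322.

\bibitem{BEE96} J.~K.~Beem, P.~E.~Ehrlich, and K.~L.~Easley, \emph{Global Lorentzian geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem{BeSm25} J.~Bergfalk and I.~B.~Smythe, \emph{Manifold classification from the descriptive viewpoint}, arXiv:2512.24996.

\bibitem{Ber61} P.~G.~Bergmann, \emph{Observables in general relativity}, Rev. Modern Phys. \textbf{33} (1961), 510--514.

\bibitem{BK60} P.~G.~Bergmann and A.~B.~Komar, \emph{Poisson brackets between locally defined observables in general relativity}, Phys. Rev. Lett. \textbf{4} (1960), 432--433.

\bibitem{BeSa05} A.~N.~Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{257} (2005), 43--50.

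\bibitem{BS25} M.~Braun and C.~S\"amann, \emph{Gromov's reconstruction theorem and measured Gromov--Hausdorff convergence in Lorentzian geometry}, arXiv:2506.10852.

\bibitem{BK95} J.~D.~Brown and K.~V.~Kucha\v{r}, \emph{Dust as a standard of space and time in canonical quantum gravity}, Phys. Rev. D \textbf{51} (1995), 5600--5629.

\bibitem{BILY78} R.~Budic, J.~Isenberg, L.~Lindblom, and P.~B.~Yasskin, \emph{On the determination of Cauchy surfaces from intrinsic properties}, Comm. Math. Phys. \textbf{61} (1978), 87--95.

\bibitem{CIP05} P.~T.~Chru\'sciel, J.~Isenberg, and D.~Pollack, \emph{Initial data engineering}, Comm. Math. Phys. \textbf{257} (2005), 29--42.

\bibitem{CS06} J.~Corvino and R.~M.~Schoen, \emph{On the asymptotics for the vacuum Einstein constraint equations}, J. Differential Geom. \textbf{73} (2006), 185--217.

\bibitem{DHKN17} B.~Dittrich, P.~A.~H\"ohn, T.~A.~Koslowski, and M.~I.~Nelson, \emph{Can chaos be observed in quantum gravity?}, Phys. Lett. B \textbf{769} (2017), 554--560.

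\bibitem{Gro99} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{HP70} S.~W.~Hawking and R.~Penrose, \emph{The singularities of gravitational collapse and cosmology}, Proc. Roy. Soc. London Ser. A \textbf{314} (1970), 529--548.

\bibitem{IM82} J.~Isenberg and J.~E.~Marsden, \emph{A slice theorem for the space of solutions of Einstein's equations}, Phys. Rep. \textbf{89} (1982), 179--222.

\bibitem{Kec95} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kha15} I.~Khavkine, \emph{Local and gauge invariant observables in gravity}, Classical Quantum Gravity \textbf{32} (2015), 185019.

\bibitem{Mie91} A.~Mielke, \emph{Hamiltonian and Lagrangian flows on center manifolds}, Lecture Notes in Math. 1489, Springer, 1991.

\bibitem{Mon75} V.~Moncrief, \emph{Spacetime symmetries and linearization stability of the Einstein equations.~I}, J. Math. Phys. \textbf{16} (1975), 493--498.

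\bibitem{Mos62} J.~Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem{New86} R.~P.~A.~C.~Newman, \emph{Compact space-times and the no-return theorem}, Gen. Relativity Gravitation \textbf{18} (1986), 1181--1186.

\bibitem{OOST02} H.~P.~de Oliveira, A.~M.~Ozorio de Almeida, I.~Dami\~ao Soares, and E.~V.~Tonini, \emph{Homoclinic chaos in the dynamics of a general Bianchi type-IX model}, Phys. Rev. D \textbf{65} (2002), 083511.

\bibitem{PSC23} A.~Panagiotopoulos, G.~Sparling, and M.~Christodoulou, \emph{Incompleteness theorems for observables in general relativity}, Phys. Rev. Lett. \textbf{131} (2023), 171402.

\bibitem{Sch71} B.~G.~Schmidt, \emph{A new definition of singular points in general relativity}, Gen. Relativity Gravitation \textbf{1} (1971), 269--280.

\bibitem{Tip80} F.~J.~Tipler, \emph{General relativity and the eternal return}, Essays in general relativity, Academic Press, 1980, 21--37.

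\bibitem{Tor93} C.~G.~Torre, \emph{Gravitational observables and local symmetries}, Phys. Rev. D \textbf{48} (1993), R2373--R2376.

\bibitem{TG13} J.-H.~Treude and J.~D.~E.~Grant, \emph{Volume comparison for hypersurfaces in Lorentzian manifolds and singularity theorems}, Ann. Global Anal. Geom. \textbf{43} (2013), 233--251.

\bibitem{Zeg99} A.~Zeghib, \emph{Isometry groups and geodesic foliations of Lorentz manifolds.~I}, Geom. Funct. Anal. \textbf{9} (1999), 775--822.

\end{thebibliography}

\end{document}
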